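\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{prop}[theo]{Proposition}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\vp{\varphi}
\def\Ex{\mathbb{E}}
\def\C{\mathbb{C}}
\def\Real{\mathbb{R}}
\def\proof{\noindent{\em Proof.} }
\def\done{\qquad$\Box$\medskip}

\begin{document}
\begin{center}
{\large\bf POSITIVE PRODUCT FORMULAS FOR BESSEL FUNCTIONS}\\[3mm]
{\large\bf AND JACOBI POLYNOMIALS OF ROOT SYSTEMS}\\[1cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $W$ be any finite reflection group with any nonnegative multiplicity
function. By folding the segment from $x$ to $x+y$ at random times, we
obtain an explicit formula for the Dunkl translate $\tau_yf(x)$ of a
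$W$-invariant function $f$. It represents $\tau_yf(x)$ by a probability
measure whenever $x+{\rm conv}(Wy)$ lies in a Weyl chamber. This proves
the conjectured positive product formula for generalised Bessel functions
at all such pairs $x,y$. For the translation the range is sharp: in every
irreducible root system of rank at least two, and for all positive
multiplicities, positivity fails immediately outside it. The same method
gives positive product formulas in the corresponding range for the
hypergeometric functions and Jacobi polynomials of Heckman and Opdam, for
all root systems and all nonnegative multiplicities.
\end{abstract}

\vskip 5mm
{\small
\noindent 2020 Mathematics Subject Classification: 33C52, 33C67, 43A62,
60B20.\\[1mm]
\noindent Keywords: product formulas, bilinear sums, Dunkl translations,
Bessel functions, Jacobi polynomials, root systems.}

\section{Introduction}

Bilinear sums of orthogonal polynomials and product formulas are two
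sides of one subject. The bilinear generating functions of Koelink and
Van der Jeugt~\cite{KV} extend a formula of Bateman for Jacobi
polynomials, and from the finite form of Bateman's formula
Koornwinder~\cite{Koo} deduced the product formula
$R_n(x)R_n(y)=\int R_n(z)\,d\mu_{x,y}(z)$ for the normalised Jacobi
polynomials. The positivity of $\mu_{x,y}$, due to Gasper~\cite{Gas},
determines all nonnegative bilinear sums of these polynomials. Here we
study the corresponding positivity for the special functions attached to
root systems.

The basic problem is the conjecture, stated by R\"osler~\cite{R03}, that
the Bessel function of a finite reflection group $W$ has a positive
product formula for every multiplicity $k\ge0$. For the symmetric group
this is the positivity of the $\be$-addition of random matrix
spectra~\cite{GM}. The conjecture holds in rank one, for the
multiplicities of symmetric spaces, for three one-parameter series of
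type $B$~\cite{R07}, and for $k=1$~\cite{BBO}; see the survey~\cite{RV}.
The three series have trigonometric analogues~\cite{R10,RR15}. For
general $W$ and $k$ there is R\"osler's theorem~\cite{R03} that Dunkl
translations are positive on radial functions. This controls $|z|$, but
none of the other invariants of $z$. On arbitrary functions the
translations are not positive~\cite{TX,DH2}.

In this paper we construct the whole measure, for arbitrary $W$ and
$k\ge0$, under the condition that the polytope $x+{\rm conv}(Wy)$ does
not cross a mirror (Theorem~\ref{theoB}). The condition does not involve
$k$. The idea is as follows. For invariant $f$ the function
$g(z,u)=\tau_uf(z)$ satisfies a first order equation in which $z$
advances in the direction $u$, while $u$ shrinks and is reflected from
time to time. So one travels along the segment from $x$ to $x+y$, and at
random times the remaining part is folded in a hyperplane parallel to a
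mirror. The weight of a fold is positive precisely when the new end point
is on the same side of that mirror as the traveller. If the polytope lies
in a chamber, all weights are positive. If it protrudes slightly, one fold
becomes negative, and we show that this fold dominates near an edge of
the polytope (Theorem~\ref{theosharp}). In particular, R\"osler's radial
theorem does not extend to $W$-invariant functions for any irreducible
root system of rank at least two with $k>0$.

The product formula for the Bessel function involves only the average of
$\tau_{wy}$ over $w\in W$. Theorem~\ref{theosharp} concerns the individual
terms, and we do not decide the conjecture for unrestricted $x$ and $y$.

Several ingredients have a history. In rank one, positive product formulas
were obtained from hyperbolic equations by Ch\'ebli~\cite{Che}, and the
solution of such equations by random changes of velocity is due to
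Kac~\cite{Kac}. The unweighted random walk by reflections is implicit in
Dunkl's construction of the intertwining operator~\cite{D91}, and
reflection chains have recently been used to study its representing
measures~\cite{JJLW}. Folded paths with signed weights occur in Yip's
rule~\cite{Yip} for products of Macdonald polynomials.

In section~3 the method is applied to the functions of Heckman and Opdam.
We obtain positive product formulas for the hypergeometric functions
(Theorem~\ref{theoF}) and for the Jacobi polynomials (Theorem~\ref{theoJ}),
and from these a product formula for Jack polynomials and a class of
nonnegative bilinear sums.

\section{Functions related to finite reflection groups}

Let $R$ be a root system spanning a Euclidean space $V$. We write
$\al(x)=\langle\al,x\rangle$, and we denote by $r_\al$ the reflection in
$\al$, by $W$ the reflection group, by $R_+$ a positive system and by $C$
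its open chamber. Let $k_\al\ge0$ be a $W$-invariant multiplicity and
$\ga=\sum_{\al\in R_+}k_\al$. All sums and products over roots run over
$R_+$. For $y\in V$ put
$$
\Pi(y)={\rm conv}(Wy),\qquad m_\al(y)=\max_{w\in W}\al(wy).
$$
Then $0\in\Pi(y)$, and $\al$ maps $\Pi(y)$ onto $[-m_\al(y),m_\al(y)]$.
Hence $x+\Pi(y)\subset\overline C$ if and only if $\al(x)\ge m_\al(y)$ for
all simple roots $\al$.

The first two propositions will be used again in section~3, so we let
$\vp(a)$ be one of the three functions
$$
a,\qquad 2\sinh(a/2),\qquad 2\sin(a/2),
$$
and put $\psi=\vp'/\vp$. In the first two cases $\Omega=C$. In the third
case $\Omega$ is the set of $x$ with $0<\al(x)<2\pi$ for all $\al\in R_+$.
Define
\begin{equation}
T_\xi f(x)=\partial_\xi f(x)+\sum_\al k_\al\,\al(\xi)\,\psi(\al(x))
\bigl(f(x)-f(r_\al x)\bigr),\qquad \xi\in V. \label{T}
\end{equation}
For $\vp(a)=a$ these are the Dunkl operators~\cite{D89}, and in the other
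cases they are the operators of Heckman~\cite{Hec}. Since $\psi$ is odd,
$T_\xi(f\circ w)=(T_{w\xi}f)\circ w$. Finally, let
\begin{equation}
q(a,b)=b\bigl(\psi(b)-\psi(a)\bigr)=\frac{b\,\vp(a-b)}{\vp(b)\,\vp(a)},
\qquad q(a,0)=1. \label{q}
\end{equation}

\begin{prop}
Let $\vp(a)=a$ or $2\sinh(a/2)$. Suppose that $g\in C^1(V\times V)$
satisfies $g(wz,wu)=g(z,u)$ for all $w\in W$, and that $T^z_\xi g=T^u_\xi g$
for all $\xi$, where the superscript indicates the variable. Then for
$z\in C$ and $u\in V$,
\begin{equation}
\langle u,\nabla_zg-\nabla_ug\rangle+\sum_\al k_\al\,q(\al(z),\al(u))
\bigl(g(z,r_\al u)-g(z,u)\bigr)=0. \label{transport}
\end{equation}
\label{propeq}
\end{prop}

\proof By invariance $g(r_\al z,u)=g(z,r_\al u)$. So for $u$ off the
mirrors, (\ref{transport}) is the equation $T^z_\xi g-T^u_\xi g=0$ with
$\xi=u$. It extends to all $u$ by continuity. \done

We solve (\ref{transport}) by means of a random path. Let $N_\al$,
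$\al\in R_+$, be independent Poisson processes on $(0,\infty)$ with rates
$k_\al$. Let $t_1<t_2<\cdots$ be their combined jump times, and let
$\al_j$ be the root belonging to $t_j$. We speak of a fold of type $\al_j$
at time $t_j$. Given $x,y\in V$, put $v(t)=y$ for $t<t_1$ and
$v(t)=r_{\al_j}\cdots r_{\al_1}y$ for $t_j\le t<t_{j+1}$, and let
$$
u(t)=e^{-t}v(t),\qquad z(t)=x+\int_0^tu(s)\,ds,\qquad Z=z(\infty).
$$
Since $z(t)\in x+(1-e^{-t})\Pi(y)$ and $\Pi(u(t))=e^{-t}\Pi(y)$, we have
\begin{equation}
z(t)+\Pi(u(t))\subset x+\Pi(y). \label{nest}
\end{equation}
The weights of the $j$-th fold and of the whole path are
\begin{equation}
q_j=q\bigl(\al_j(z(t_j)),\al_j(u(t_j-))\bigr),\qquad
M=\frac{\de(Z)}{\de(x)\,\eta(y)}\prod_{j\ge1}q_j, \label{M}
\end{equation}
where
$$
\de(z)=\prod_\al\vp(\al(z))^{k_\al},\qquad
\eta(u)=\prod_\al\Bigl(\frac{\vp(\al(u))}{\al(u)}\Bigr)^{k_\al}.
$$
Note that $\eta$ is $W$-invariant and $\eta(0)=1$. The expectation for the
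path with initial data $x,y$ is denoted by $\Ex_{x,y}$.

\begin{prop}
Let $x+\Pi(y)\subset\Omega$. Then\\
(i) every $q_j$ is positive, $0<M<\infty$ almost surely, and
$\Ex_{x,y}M=1$.\\
(ii) If $g\in C^1(V\times V)$ satisfies (\ref{transport}) whenever
$z+\Pi(u)\subset\Omega$, then
\begin{equation}
g(x,y)=\Ex_{x,y}\bigl[M\,g(Z,0)\bigr]. \label{FK}
\end{equation}
\label{proppath}
\end{prop}

\proof Put $a=\al(z(t))$, $b=\al(u(t-))$ and $Q_\al(t)=q(a,b)$. By
(\ref{nest}), the numbers $a$ and $a\pm b$ are values of $\al$ on the
compact subset $x+\Pi(y)$ of $\Omega$. So $\vp(a)>0$ and $\vp(a-b)>0$,
and in the third case $|b|<\pi$. Hence $Q_\al(t)>0$ by (\ref{q}). Moreover
$\psi(a)$ is bounded and $|b|\le e^{-t}m_\al(y)$, so there is a constant
$K$ with
\begin{equation}
|Q_\al(t)-1|\le Ke^{-t}. \label{Qbound}
\end{equation}
The sum $\sum_je^{-t_j}$ has expectation $\ga$. Thus the product in
(\ref{M}) converges almost surely to a positive number.

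The function $\log\bigl(\de(z(t))\eta(u(t))\bigr)$ is continuous in $t$,
and between folds its derivative is $-\sum_\al k_\al(Q_\al(t)-1)$.
Therefore $M$ is the limit as $t\to\infty$ of
\begin{equation}
M_t=\exp\Bigl(-\int_0^t\sum_\al k_\al(Q_\al(s)-1)\,ds\Bigr)
\prod_{t_j\le t}q_j. \label{Mt}
\end{equation}
By (\ref{Qbound}),
\begin{equation}
|M_t|\le M^*=e^{\ga K}\prod_{j\ge1}(1+Ke^{-t_j}). \label{Mstar}
\end{equation}
All moments of $M^*$ are finite, because the $p$-th moment of the last
product is $\exp\bigl(\ga\int_0^\infty((1+Ke^{-t})^p-1)\,dt\bigr)$.

Now let $X_t=M_t\,g(z(t),u(t))$ and
$$
Y_\al(t)=M_{t-}\bigl(Q_\al(t)\,g(z(t),r_\al u(t-))-g(z(t),u(t-))\bigr).
$$
At a fold of type $\al$, $X_t$ jumps by $Y_\al(t)$. Between folds,
(\ref{transport}) and (\ref{Mt}) give $X_t'=-\sum_\al k_\al Y_\al(t)$.
Thus
$$
X_t-X_0=\sum_\al\int_0^tY_\al(s)\bigl(dN_\al(s)-k_\al\,ds\bigr).
$$
The integrands are left continuous, adapted, and bounded by a constant
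times $M^*$. So the right hand side has expectation zero, that is,
\begin{equation}
g(x,y)=\Ex_{x,y}\bigl[M_t\,g(z(t),u(t))\bigr]. \label{finite}
\end{equation}
Dominated convergence gives (\ref{FK}), and $g=1$ gives $\Ex_{x,y}M=1$.
\done

The proof of (\ref{finite}) does not use the sign of $Q_\al$. For $g$ as in
Proposition~\ref{propeq} it is valid as soon as all paths stay in a fixed
compact subset of $C$ up to time $t$.

For the rest of this section $R$ is reduced and $\vp(a)=a$, so that
$q(a,b)=1-b/a$ and $\eta=1$. We recall some standard facts,
see~\cite{D91,R99,RV,TX}. For $\la\in V_\C$ the Dunkl kernel $E(x,\la)$ is
the analytic solution of $T_\xi f=\langle\la,\xi\rangle f$ with $f(0)=1$.
It satisfies $E(wx,w\la)=E(x,\la)$, and
$|\partial_x^\nu E(x,i\la)|\le|\la|^{|\nu|}$ for real $\la$. The Bessel
function is
$$
J(x,\la)=\frac1{|W|}\sum_{w\in W}E(wx,\la).
$$
Let $d\omega(x)=\prod_\al|\al(x)|^{2k_\al}dx$. Every Schwartz function can
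be written as $f(x)=\int\hat f(\la)E(x,i\la)\,d\omega(\la)$ with a unique
Schwartz function $\hat f$, which is invariant if $f$ is. The Dunkl
translation is
$$
\tau_yf(x)=\int_V\hat f(\la)\,E(x,i\la)E(y,i\la)\,d\omega(\la).
$$
One has $\tau_yf(x)=\tau_xf(y)$ and
$\int(\tau_yf)\,h\,d\omega=\int f\,(\tau_{-y}h)\,d\omega$.

\begin{theo}
Let $W$ be a finite reflection group, $k\ge0$, and
$x+\Pi(y)\subset\overline C$. Then\\
(i) there is a unique probability measure $\mu_{x,y}$ on $x+\Pi(y)$ such
that
$$
\tau_yf(x)=\int f\,d\mu_{x,y}
$$
for all $W$-invariant Schwartz functions $f$.\\
(ii) With $\bar\mu_{x,y}=|W|^{-1}\sum_w\mu_{x,wy}$, for all $\la\in V_\C$,
\begin{equation}
J(x,\la)\,J(y,\la)=\int J(z,\la)\,d\bar\mu_{x,y}(z). \label{prodB}
\end{equation}
(iii) If $x+\Pi(y)\subset C$, then explicitly
\begin{equation}
\int f\,d\mu_{x,y}=\Ex_{x,y}\Bigl[f(Z)\,\frac{\de(Z)}{\de(x)}
\prod_{j\ge1}\frac{\al_j(z(t_j)+u(t_j))}{\al_j(z(t_j))}\Bigr].
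\label{explicit}
\end{equation}
If in addition all $k_\al>0$, the support of $\mu_{x,y}$ is the whole
polytope $x+\Pi(y)$.
\label{theoB}
\end{theo}

\proof Suppose first that $x+\Pi(y)\subset C$, and define $\mu_{x,y}$ by
(\ref{explicit}). The weight in (\ref{explicit}) is $M$, so this is a
probability measure on $x+\Pi(y)$. Both
$$
g(z,u)=\tau_uf(z)\qquad\hbox{and}\qquad
g(z,u)=\frac1{|W|}\sum_wE(z,w\la)E(u,w\la)
$$
satisfy the hypotheses of Proposition~\ref{propeq}, and their values at
$u=0$ are $f(z)$ and $J(z,\la)$. So (\ref{FK}) gives the identity in (i),
as well as
\begin{equation}
\frac1{|W|}\sum_wE(x,w\la)E(y,w\la)=\int J(z,\la)\,d\mu_{x,y}(z).
\label{EE}
\end{equation}
If only $x+\Pi(y)\subset\overline C$, replace $x$ by $x+\ep x'$ with
$x'\in C$ and take a weak limit point of the measures as
$\ep\downarrow0$. Both identities pass to the limit. Uniqueness follows
from the Stone-Weierstrass theorem, since invariant Schwartz functions
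separate the points of $\overline C$. Averaging (\ref{EE}) over the orbit
of $y$ gives (\ref{prodB}).

For the last statement, $M>0$ shows that $\mu_{x,y}$ has the same support
as the law of $Z$. Take a convex combination $\sum_i\theta_iw_iy$. Choose
finitely many folds that lead $v(t)$ through all the $w_iy$, at times such
that the stay at $w_iy$ has $e^{-t}dt$-measure close to $\theta_i$, and
allow no further fold before some large time. If all $k_\al>0$, these
conditions hold with positive probability, and they force $Z$ to be close
to $x+\sum_i\theta_iw_iy$. \done

\begin{rema} {\rm
The function $e^{\langle\la,z\rangle}E(u,\la)$ satisfies
(\ref{transport}) with $q$ replaced by $1$. The proof of (\ref{FK}) then
gives $E(y,\la)=\Ex_{x,y}\,e^{\langle\la,Z-x\rangle}$. So the unweighted
law of $Z-x$ is R\"osler's representing measure~\cite{R99} of the
intertwining operator, cf.~\cite{D91,JJLW}. By (\ref{explicit}),
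$\mu_{x,y}$ has a positive density with respect to the translate of this
measure by $x$.}
\end{rema}

For the symmetric group with $k=\be/2$, the Bessel function is extended
from the hyperplane $\sum x_i=0$ to $\Real^n$ by an exponential factor,
and (\ref{prodB}) defines the $\be$-addition of Gorin and
Marcus~\cite{GM}. For $\be=1,2,4$ it describes the spectrum of a sum of
two independent invariant random matrices.

\begin{coro}
Let $\be>0$ and $n\ge2$, let $y_1\ge\cdots\ge y_n$, and suppose that
$x_i-x_{i+1}\ge y_1-y_n$ for $1\le i<n$. Then the $\be$-sum of the spectra
$x$ and $y$ is a probability measure on $x+{\rm conv}(S_ny)$.
\end{coro}

Theorem~\ref{theoB} also has a consequence for arbitrary $x$: if the
product formula fails to be positive, it can do so only near the mirrors.

\begin{coro}
Let $y\in V$, and let $f\ge0$ be an invariant Schwartz function that
vanishes at each $z\in\overline C$ with
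$z+\Pi(y)\not\subset\overline C$. Then $\sum_w\tau_{wy}f(x)\ge0$ for all
$x\in V$.
\end{coro}

\proof The function $\sum_w\tau_{wy}f$ is continuous and invariant. Its
integral against an invariant Schwartz function $h\ge0$ equals
$\int f\sum_w\tau_{-wy}h\,d\omega$. The last integrand is invariant, and
it is nonnegative on $\overline C$ by Theorem~\ref{theoB}, since
$m_\al(-y)=m_\al(y)$. \done

In rank one, invariant functions are radial, and $\tau_y$ is positive on
them without any restriction. In higher rank the range in
Theorem~\ref{theoB}(i) is sharp.

\begin{theo}
Let $R$ be irreducible of rank at least two, with all multiplicities
positive. Let $y\in V$ lie on no mirror, and let $\al$ be a simple root
with $\al(y)=m_\al(y)$. Suppose that $\al(x_0)=m_\al(y)$, and that
$\be(x_0)>m_\be(y)$ for the other simple roots $\be$. Then for every $x$
sufficiently close to $x_0$ with $\al(x)<m_\al(y)$ there is a
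$W$-invariant $f\in C_c^\infty(V)$ with
$$
f\ge0,\qquad \tau_yf(x)<0.
$$
\label{theosharp}
\end{theo}

The condition $\al(y)=m_\al(y)$ only selects a point of the orbit $Wy$. Up
to this choice, the pairs $(x_0,y)$ in the theorem are dense in the
boundary of the range of Theorem~\ref{theoB}.

\medskip
\proof We first choose an edge of $\Pi(y)$. The vertex $v'=r_\al y$
minimises $\al$. The edges at $v'$ join it to the points $r_\si v'$, where
$\si$ runs through the simple roots of the chamber containing $v'$. By
minimality $\langle\al,\si\rangle\le0$ for all of these, and we choose one
with $\langle\al,\si\rangle<0$. Then $\si\ne-\al$. Otherwise $\si$ would
have nonnegative inner product with the other simple roots of that
chamber, so it would be orthogonal to them, contrary to irreducibility.
Put $v''=r_\si v'$, and replace $\si$ by $-\si$ if necessary to have
$\si\in R_+$. Only the mirror of $\si$ separates $v'$ from $v''$, so
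\begin{equation}
-m_\al(y)=\al(v')<\al(v'')<0. \label{edge}
\end{equation}
We say that the path is off the edge when $v(t)\notin\{v',v''\}$. It
starts off the edge. Since $y$ has trivial stabiliser and
$v''=r_\si r_\al y$, no reflection maps $y$ to $v''$. So the first fold
brings the path onto the edge only if $\al_1=\al$.

Next we extend (\ref{explicit}) to functions supported near
$c=x+\frac12(v'+v'')$. Every positive root other than $\al$ is strictly
positive on $x_0+\Pi(y)$. Together with (\ref{edge}) this shows that
$c\in C$ when $x=x_0$. Choose $d>0$ such that the closed ball $B(c,4d)$
lies in $C$ for all $x$ near $x_0$, and choose $t_*>0$ with
$e^{-t_*}|y|<d$. For $x=x_0$ we have $\be(z(t))\ge e^{-t}m_\be(y)>0$ for all
$\be\in R_+$. So for $x$ near $x_0$ all paths stay in a compact subset of
$C$ up to time $t_*$, and the positive roots other than $\al$ are strictly
positive on $x+\Pi(y)$. Fix such an $x$ with $\al(x)<m_\al(y)$. The
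constants below may depend on it.

Let $f$ be smooth and invariant, with support in $W\cdot B(c,d)$.
Dziuba\'nski and Hejna~\cite[Theorem~1.7]{DH} proved that $\tau_{-z}h$ is
supported in $W\cdot B(z,r)$ if $h$ is supported in $B(0,r)$. By duality,
$\tau_uf(z)=0$ if the distance from $z$ to the support of $f$ exceeds
$|u|$. Apply (\ref{finite}) at time $t_*$ to $g(z,u)=\tau_uf(z)$, and let
$\mathcal G$ be the event $|z(t_*)-c|\le2d$. Since $|z-wc|\ge|z-c|$ for
$z,c\in C$, the integrand vanishes off $\mathcal G$. On $\mathcal G$ we
have $z(t_*)+\Pi(u(t_*))\subset B(c,3d)$, so Proposition~\ref{proppath}
applies to the rest of the path. By the Markov property,
\begin{equation}
\tau_yf(x)=\Ex_{x,y}\bigl[1_{\mathcal G}\,M\,f(Z)\bigr]. \label{signed}
\end{equation}
On $\mathcal G$ the whole path lies in a fixed compact subset of $C$.
Hence (\ref{Qbound}) and (\ref{Mstar}) hold there, and $\de(Z)/\de(x)$ is
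bounded below. From the form of $q_j$ in (\ref{explicit}) and from
(\ref{edge}), there is a constant $q_0>0$ such that on $\mathcal G$
\begin{equation}
q_j\ge q_0,\quad\hbox{unless }\ \al_j=\al,\ \ t_j\le t_*\ \hbox{ and }\
v(t_j-)\notin\{v',v''\}. \label{qlower}
\end{equation}
On the other hand, if $\al_1=\al$, then $q_1$ tends to
$1-m_\al(y)/\al(x)<0$ as $t_1\to0$.

Now choose a linear function $\ell$ and a constant $L$ with
$\ell(v')=\ell(v'')$ and $1\le\ell(v')-\ell(v)\le L$ for all other vertices
$v$ of $\Pi(y)$. Let $U$ be the $e^{-t}dt$-measure of the set of times at
which the path is off the edge. Then
$$
U\le\ell(c-Z)\le LU.
$$
For small $\ep>0$ take $f$ as above with $0\le f\le1$, such that $f(z)=1$
if $z\in B(c,d/2)$ and $\ell(c-z)\le L\ep$, and $f(z)=0$ if $z\in C$ and
$\ell(c-z)\ge2L\ep$. Put $\ga'=\ga-k_\si$. We show that the negative part
of the integrand in (\ref{signed}) has expectation at least a positive
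constant times $\ep^{\ga'+1}$, and that the positive part has expectation
$O(\ep^{\ga'+3/2})$. This will prove the theorem.

For the negative part, condition on the event that $\al_1=\al$,
$t_1\le\ep/2$, and all further folds before time $\log(2/\ep)$ are of type
$\si$. Its probability is at least a positive constant times
$\ep^{\ga'+1}$, and on it $U\le\ep$. The folds of type $\si$ after $t_1$
still form a Poisson process. Up to an error $O(\ep)$, $Z-x$ equals
$\int_0^\infty e^{-t}\tilde v(t)\,dt$, where $\tilde v$ starts at $v'$ and
switches between $v'$ and $v''$ at rate $k_\si$. This integral is close to
$\frac12(v'+v'')$ if there is one switch near time $\log2$ and no other
before a large time. So $Z\in B(c,d/2)$ with conditional probability at
least some $p_0>0$ independent of $\ep$. In that case $\mathcal G$ occurs
and $f(Z)=1$. By (\ref{Qbound}) and (\ref{qlower}) we then have
$q_j\ge\exp(-K'e^{-t_j})$ for all $j\ge2$, with a constant $K'$. The
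conditional expectation of $\sum_{j\ge2}e^{-t_j}$ is at most $\ga$, so
this sum exceeds $2\ga/p_0$ with conditional probability at most $p_0/2$.
Thus, with conditional probability at least $p_0/2$, the integrand in
(\ref{signed}) is below a fixed negative constant. This is the first
estimate.

For the positive part, let $\mathcal B$ be the event that the integrand in
(\ref{signed}) is positive. On $\mathcal B$ we have $U<2L\ep$, so the time
spent off the edge during $[0,t_*+1]$ is less than $h=2Le^{t_*+1}\ep$. We
take $\ep$ so small that $h<\min(1,t_*)$; then $t_1<h$. We claim that the
path is off the edge at some fold time $t_j\le t_*$. If $\al_1\ne\al$,
take $j=1$. If $\al_1=\al$, then $q_1<0$, so $q_{j+1}<0$ for some $j\ge1$,
and the claim follows from (\ref{qlower}). Therefore on $\mathcal B$
\begin{equation}
t_1<h,\quad\hbox{and}\quad t_{j+1}-t_j<h\ \hbox{ for some $j\ge1$ with }
t_j\le t_*. \label{short}
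\end{equation}
The event (\ref{short}) depends only on the folds in $[0,t_*+1]$, and its
probability is at most $(\ga h)^2(1+\ga t_*)=O(\ep^2)$.

In addition, on $\mathcal B$ the time spent off the edge during
$[t_*+1,\log(1/\ep)]$ is less than $2L$. Let $A$ be the generator of
$v(t)$, a symmetric matrix indexed by $Wy$, and let $I'$ be the diagonal
projection onto the vertices other than $v',v''$. Put
$s=\log(1/\ep)-t_*-1$. By Markov's inequality and the Feynman-Kac formula,
for every $\Lambda>0$ the conditional probability of this second event,
given the folds up to time $t_*+1$, is at most
$$
e^{2L\Lambda}\,|W|^{1/2}\,\bigl\|e^{s(A-\Lambda I')}\bigr\|.
$$
As $\Lambda\to\infty$, the largest eigenvalue of $A-\Lambda I'$ tends to
the largest eigenvalue of the block of $A$ indexed by $v',v''$. That block
has diagonal entries $-\ga$ and off-diagonal entries $k_\si$, so the limit
is $-\ga'$. Hence $\mathcal B$ has probability $O(\ep^{\ga'+7/4})$. Since
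all moments of $M^*$ are finite, H\"older's inequality gives
$\Ex_{x,y}[1_{\mathcal B}M^*]=O(\ep^{\ga'+3/2})$. \done

\section{Functions related to crystallographic root systems}

Now let $R$ be crystallographic, possibly non-reduced, and take
$\vp(a)=2\sinh(a/2)$. Put $\rho=\frac12\sum_\al k_\al\al$. Since
$(1-e^{-a})^{-1}=\frac12+\psi(a)$, the Cherednik operators are related to
the operators (\ref{T}) by
\begin{equation}
D_\xi=\partial_\xi+\sum_\al\frac{k_\al\,\al(\xi)}{1-e^{-\al}}(1-r_\al)
-\langle\rho,\xi\rangle
=T_\xi-\frac12\sum_\al k_\al\,\al(\xi)\,r_\al. \label{D}
\end{equation}
Opdam~\cite[Theorem~3.15]{Opd} showed that for $k\ge0$ and $\la\in V_\C$
there is a unique analytic function $G_\la$ on $V$ with
$D_\xi G_\la=\langle\la,\xi\rangle G_\la$ and $G_\la(0)=1$. Its average
$F_\la(x)=|W|^{-1}\sum_wG_\la(wx)$ is the hypergeometric function of
Heckman and Opdam, and $F_{w\la}=F_\la$; see also~\cite{HS}.

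The operators $D_\xi$ commute but are not $W$-equivariant, while for the
$T_\xi$ it is the other way round. The following pairing cancels their
difference.

\begin{prop}
Let $w_0$ be the longest element of $W$, put
$G^*_\la(u)=G_{w_0\la}(w_0u)$, and define
$$
g_\la(z,u)=\frac1{|W|}\sum_{w\in W}G_\la(wz)\,G^*_\la(wu).
$$
Then\\
(i) $g_\la$ satisfies the hypotheses of Proposition~\ref{propeq}.\\
(ii) $g_\la(z,0)=F_\la(z)$ and
$|W|^{-1}\sum_wg_\la(x,wy)=F_\la(x)F_\la(y)$.
\label{proppair}
\end{prop}

\proof Statement (ii) and the invariance of $g_\la$ are immediate, because
the average of $G^*_\la$ is $F_{w_0\la}=F_\la$. From (\ref{D}), the
equivariance of $T_\xi$ and $w_0R_+=-R_+$ we get
\begin{align*}
T_\xi G_\la(z)&=\langle\la,\xi\rangle G_\la(z)
+\frac12\sum_\al k_\al\,\al(\xi)\,G_\la(r_\al z),\\
T_\xi G^*_\la(u)&=\langle\la,\xi\rangle G^*_\la(u)
-\frac12\sum_\al k_\al\,\al(\xi)\,G^*_\la(r_\al u).
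\end{align*}
Consequently $(T^z_\xi-T^u_\xi)g_\la$ equals
$$
\frac1{2|W|}\sum_\al k_\al\sum_w\al(w\xi)
\Bigl(G_\la(r_\al wz)\,G^*_\la(wu)+G_\la(wz)\,G^*_\la(r_\al wu)\Bigr).
$$
The substitution $w\mapsto r_\al w$ preserves the bracket and changes the
sign of $\al(w\xi)$, so the inner sum vanishes. \done

\begin{theo}
Let $k\ge0$ and $x+\Pi(y)\subset\overline C$. There is a probability
measure $\nu_{x,y}$ on $x+\Pi(y)$ such that for all $\la\in V_\C$
\begin{equation}
F_\la(x)\,F_\la(y)=\int F_\la(z)\,d\nu_{x,y}(z). \label{prodF}
\end{equation}
If $x+\Pi(y)\subset C$, it is given by
\begin{equation}
\int f\,d\nu_{x,y}=\frac1{|W|}\sum_{w\in W}\Ex_{x,wy}\bigl[M\,f(Z)\bigr],
\label{nu}
\end{equation}
where $M$ is the weight (\ref{M}) for $\vp(a)=2\sinh(a/2)$.
\label{theoF}
\end{theo}

\proof For $x+\Pi(y)\subset C$, apply (\ref{FK}) to $g_\la$ at the points
$(x,wy)$ and average over $w$. The remaining case follows by a weak limit,
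as in Theorem~\ref{theoB}. \done

For a dominant weight $\la$, the function $F_{\la+\rho}$ is an invariant
exponential polynomial, and
$$
R_\la(x)=F_{\la+\rho}(ix)
$$
is the Jacobi polynomial normalised by $R_\la(0)=1$, see~\cite{HS}. These
polynomials belong to the third case $\vp(a)=2\sin(a/2)$. There $\Omega$ is
the fundamental alcove, and the $R_\la$ are orthogonal on $\Omega$ with
respect to $\de(x)^2dx$.

\begin{theo}
Let $k\ge0$, let $\Omega$ be the fundamental alcove, and suppose that
$x+\Pi(y)\subset\overline\Omega$. There is a probability measure
$\tilde\nu_{x,y}$ on $x+\Pi(y)$ such that for all dominant weights $\la$
\begin{equation}
R_\la(x)\,R_\la(y)=\int R_\la(z)\,d\tilde\nu_{x,y}(z). \label{prodJ}
\end{equation}
If $x+\Pi(y)\subset\Omega$, it is given by the right hand side of
(\ref{nu}) with $\vp(a)=2\sin(a/2)$.
\label{theoJ}
\end{theo}

\proof Let $x+\Pi(y)\subset\Omega$. For complex $\zeta$, let $M(\zeta)$ be
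the weight (\ref{Mt}) at $t=\infty$, formed with
$$
q_\zeta(a,b)=\frac{\zeta b}2\Bigl(\coth\frac{\zeta b}2
-\coth\frac{\zeta a}2\Bigr)
$$
in place of $q$. For $\zeta>0$, Theorem~\ref{theoF} at the pair
$(\zeta x,\zeta y)$ reads
\begin{equation}
F_{\la+\rho}(\zeta x)\,F_{\la+\rho}(\zeta y)=\frac1{|W|}\sum_w
\Ex_{x,wy}\bigl[M(\zeta)\,F_{\la+\rho}(\zeta Z)\bigr]. \label{zeta}
\end{equation}
Along the paths, $a$ stays in a compact subset of $(0,2\pi)$ and
$|b|\le\pi e^{-t}$. So on a disc $|\zeta|<1+\ep$ the functions
$q_\zeta(a,b)$ are holomorphic and satisfy (\ref{Qbound}) with one constant
$K$. By (\ref{Mstar}), $M(\zeta)$ is holomorphic and dominated on this
disc. Since $F_{\la+\rho}$ is entire, (\ref{zeta}) continues to $\zeta=i$.
There $q_\zeta$ is the function (\ref{q}) for $\vp(a)=2\sin(a/2)$. This
gives (\ref{prodJ}), and the measure is a probability measure by
Proposition~\ref{proppath}(i).

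If only $x+\Pi(y)\subset\overline\Omega$, use the pairs
$((1-\ep)x+\ep x',(1-\ep)y)$ with $x'\in\Omega$, and take a weak limit
point. \done

\begin{rema} {\rm
For $BC_n$ with roots $\pm e_i$, $\pm2e_i$, $\pm e_i\pm e_j$ and
$y_1\ge\cdots\ge y_n\ge0$, the condition in Theorem~\ref{theoJ} is
$$
x_1+y_1\le\pi,\qquad x_n\ge y_1,\qquad x_i-x_{i+1}\ge y_1+y_2
\quad(1\le i<n),
$$
and the three multiplicities are arbitrary nonnegative numbers. For $n=1$
the polynomials are the classical Jacobi polynomials in $\cos x$ with
parameters $\al\ge\be\ge-1/2$, and (\ref{prodJ}) is Gasper's
formula~\cite{Gas} for $0\le y\le x\le\pi-y$.}
\end{rema}

For $A_{n-1}$ the functions $F_{\la+\rho}$ are the normalised Jack
polynomials with parameter $1/k$ in the variables $e^{x_i}$. By
homogeneity, Theorem~\ref{theoF} gives the following.

\begin{coro}
Let $P_\la$ be the Jack polynomials in $n$ variables with any positive
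parameter. Let $a,b\in(0,\infty)^n$ with $b_1\ge\cdots\ge b_n$ and
$a_i/a_{i+1}\ge b_1/b_n$ for $1\le i<n$. Then there is a compactly
supported probability measure $\nu$ on $(0,\infty)^n$ such that for all
partitions $\la$ with at most $n$ parts
$$
\frac{P_\la(a)\,P_\la(b)}{P_\la(1,\ldots,1)}=\int P_\la(c)\,d\nu(c).
$$
\end{coro}

Finally we return to bilinear sums. Put
$h_\la=\int_\Omega|R_\la(x)|^2\de(x)^2dx$.

\begin{coro}
Suppose that the series
$\sum_\la c_\la h_\la^{-1}R_\la(x)\overline{R_\la(z)}$ converges uniformly
on $\overline\Omega\times\overline\Omega$ to a nonnegative function. Then
for $x+\Pi(y)\subset\overline\Omega$ and all $z\in\overline\Omega$,
$$
\sum_\la\frac{c_\la}{h_\la}\,R_\la(x)\,R_\la(y)\,\overline{R_\la(z)}\ \ge\ 0.
$$
\end{coro}

\proof Integrate the given series in its first variable against
$\tilde\nu_{x,y}$ and use (\ref{prodJ}). \done

The corollary applies for instance to
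$c_\la=e^{-t\langle\la,\la+2\rho\rangle}$ with $t>0$, for which the given
series is the heat kernel of~\cite{RR11}.

\end{document}
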